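\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ML}{\mathcal{ML}}

\title{Roots and symmetries of pseudo-Anosov mapping classes from intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Fehrenbach and Los that the roots and the finite order symmetries of a pseudo-Anosov mapping class of a punctured surface are computable. It rests on one inequality: after translation by a power of the mapping class, a curve is bounded in terms of its intersection numbers with its own images. The inequality comes from compactness, and its constant is found by a finite test. The same argument solves the conjugacy problem for these classes.
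\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem of Fehrenbach and Los \cite{FL}.

\begin{thm}\label{th:main}
Let $S$ be a closed oriented surface with marked points $X=\{x_0,\dots,x_n\}$, $n\geqslant 0$. There is an algorithm which takes a pseudo-Anosov class $f\in\Mod(S-X)$ and returns two finite lists:
\begin{enumerate}
\item all pairs $(h,k)$ with $k\geqslant 2$ and $h^k=f$;
\item all finite order elements that commute with $f$.
\end{enumerate}
In particular, one can decide whether $f$ is a proper power, and whether it commutes with a non-trivial finite order element fixing $x_0$, and compute such elements when they exist.
\end{thm}

In \cite{FL} the class $f$ is assumed to fix $x_0$. We do not need this assumption. Since the lists are complete, the theorem holds equally in the subgroup that fixes $x_0$. A solution of the conjugacy problem for pseudo-Anosov classes, first solved by Hemion \cite{He} and later by Mosher \cite{Mo86}, comes with the proof.

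Earlier approaches are of two kinds. The first computes the invariant foliations and builds a canonical periodic object from them. This is a union of cycles of Bestvina--Handel representatives \cite{BH} in \cite{FL}, and a periodic splitting sequence in the work of Agol \cite{Ag}; see also \cite{HIS,Be}. The second bounds word lengths through the geometry of curve complexes. This was done for conjugators by Masur and Minsky \cite{MM} and Tao \cite{Tao}, and for generators of centralisers by Rafi, Selinger and Yampolsky \cite{RSY}. The last paper is the closest to ours in outline, since it also multiplies a commuting element by a power of $f$ and then bounds the product.

Theorem \ref{th:main} is deduced from a structure theorem (Theorem \ref{th:structure}), whose idea is the following. The numbers $i(\beta,f^k\beta)$ do not change when the curve $\beta$ is moved by an element commuting with $f$. Finitely many of them suffice to bound $\beta$ up to powers of $f$. From pseudo-Anosov theory we use only Thurston's basic properties of the two invariant laminations, and only to show that a search stops. The laminations and the dilatation are never computed, and no train track or curve complex appears. On the other hand, we obtain no estimate of the running time.

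The model for the argument is the classical reduction theory of indefinite binary quadratic forms; see Section \ref{s:example}. The Lipschitz property of intersection numbers that makes it effective is due to Rees \cite{Re} and, in the coordinates used here, to Luo and Stong \cite{LS}. We include a short proof of it.

\section{Curves and laminations on surfaces}

Put $S_X=S-X$. The group $\Mod(S_X)$ consists of the orientation preserving homeomorphisms of $(S,X)$, up to isotopy relative to $X$. If a surface with boundary is given, each boundary circle is collapsed to a marked point. This section collects the standard material that we use.

\subsection{Combinatorial aspects.}\label{s:comb}

A \emph{curve} is the isotopy class of a simple closed curve in $S_X$ that does not bound a disc with at most one marked point. A \emph{multicurve} is a disjoint union of curves, parallel copies being allowed. The geometric intersection number is denoted by $i$.

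Fix an ideal triangulation $T$ of $S_X$, with $N$ edges. A multicurve $u$ has a \emph{normal} position, in which it meets each edge $e$ in $u(e)=i(u,e)$ points and each triangle in arcs joining distinct sides. It is determined by the vector $(u(e))_e\in\mathbb{R}^N$. We use the norm $\|u\|=\sum_e|u(e)|$, which for a multicurve is the total number of its normal arcs. In a triangle with sides $e,e',e''$, the number of arcs cutting off the corner between $e$ and $e'$ is the \emph{corner number}
\[
\tfrac12\bigl(u(e)+u(e')-u(e'')\bigr).
\]

Mapping classes are given as piecewise linear homeomorphisms, or as words in the standard generators. (A graph map, as in \cite{FL}, is converted to a word by running through all words until the induced outer automorphisms of $\pi_1(S_X)$ agree.) By drawing curves and removing bigons one computes images of multicurves and intersection numbers. The word problem in $\Mod(S_X)$ is solvable \cite[Theorem 4.2]{FM}.

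Two curves \emph{fill} if every curve meets one of them. Equivalently, in minimal position they cut $S$ into discs, each with at most one marked point. This can be checked on a drawing. The next lemma is the Alexander method \cite[\S 2.3]{FM}.

\begin{lem}\label{l:alexander}
Let $\alpha,\alpha'$ be curves that fill, and let $\beta,\beta'$ be curves. The set of $g\in\Mod(S_X)$ with $g\alpha=\beta$ and $g\alpha'=\beta'$ is finite and computable.
\end{lem}

\begin{proof}
The set is empty unless $\beta,\beta'$ fill. If they do, draw both pairs in minimal position, obtaining two cell decompositions of $S$. The minimal position of a pair is unique up to ambient isotopy, so each $g$ is represented by an isomorphism of these decompositions. By Alexander's trick, $g$ is determined by its effect on oriented edges. It is therefore enough to list the finitely many isomorphisms that respect the orientation, the two curves and the marked cells, and to extend each one by coning.
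\end{proof}

\subsection{Geometrical aspects.}\label{s:geom}

Let $\ML\subset\mathbb{R}^N$ be the set of vectors whose corner numbers are all non-negative, with at least one vanishing at each marked point. This is Thurston's space of compactly supported measured laminations; see \cite{Mo88} or \cite[\S 4]{LS}. The multicurves are its points with integer corner numbers. The set
\[
P=\{u\in\ML:\|u\|=1\}
\]
is an explicit finite union of rational polytopes. So $P$ is compact, and its rational points, which are rescaled multicurves, are dense. The action of $\Mod(S_X)$ and the pairing $i$ extend continuously to $\ML$. The action is homogeneous, and $i$ is symmetric, invariant, and homogeneous in each variable.

We use the following classical facts \cite{Th,FLP,Iv}. For a pseudo-Anosov class $f$ there are $F^+,F^-\in P$ and $\lambda>1$ such that:
\begin{itemize}
\item[(A1)] $fF^+=\lambda F^+$ and $fF^-=\lambda^{-1}F^-$.
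\item[(A2)] $F^+$ and $F^-$ have positive intersection with each other and with every curve, and no $u\in P$ has zero intersection with both.
\item[(A3)] If $u\in P-\{F^+,F^-\}$, then $f^ku/\|f^ku\|\to F^\pm$ as $k\to\pm\infty$.
\end{itemize}

\begin{lem}\label{l:fill}
For each curve $\alpha$ there is an $m>0$ such that $\alpha$ and $f^m\alpha$ fill.
\end{lem}

\begin{proof}
Otherwise, for each $k>0$ some curve $\gamma_k$ is disjoint from both $f^k\alpha$ and $f^{-k}\alpha$. Let $u\in P$ be an accumulation point of $\gamma_k/\|\gamma_k\|$. Since $i(\alpha,\alpha)=0$, (A2) shows that $\alpha$ is not a multiple of $F^\pm$. Then (A3) gives $i(u,F^+)=i(u,F^-)=0$, contradicting (A2).
\end{proof}

\section{Reduced curves.}

From now on we fix a pseudo-Anosov class $f$ and a curve $\alpha$.

\begin{defn}
A curve $\beta$ is \emph{reduced} if $i(\alpha,\beta)\leqslant i(\alpha,f\beta)$ and $i(\alpha,\beta)\leqslant i(\alpha,f^{-1}\beta)$.
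\end{defn}

Every $f$-orbit of curves contains a reduced curve: take one that minimises the non-negative integer $i(\alpha,\cdot)$.

For $r\geqslant1$, let $\varphi_r(u)$, $u\in P$, be the largest of the $r+2$ numbers
\[
i(u,fu),\ \dots,\ i(u,f^ru),\qquad i(\alpha,u)-i(\alpha,fu),\qquad i(\alpha,u)-i(\alpha,f^{-1}u).
\]

\begin{lem}\label{l:positive}
There are $r\geqslant1$ and $c>0$ such that $\varphi_r\geqslant c$ on $P$.
\end{lem}

\begin{proof}
If $u=F^\pm$, then $i(\alpha,u)-i(\alpha,f^{\mp1}u)=(1-\lambda^{-1})\,i(\alpha,u)>0$ by (A1) and (A2). For any other $u\in P$, (A3) and (A2) give
\[
\frac{i(u,f^{2k}u)}{\|f^{-k}u\|\,\|f^{k}u\|}
= i\Bigl(\frac{f^{-k}u}{\|f^{-k}u\|},\frac{f^{k}u}{\|f^{k}u\|}\Bigr)
\longrightarrow i(F^-,F^+)>0 .
\]
Hence the open sets $\{\varphi_r>0\}$ cover $P$. They increase with $r$ and $P$ is compact, so one of them is all of $P$. For this $r$ the continuous function $\varphi_r$ has a positive minimum.
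\end{proof}

\begin{proposition}\label{p:reduced}
If $\varphi_r\geqslant c>0$ on $P$, then every reduced curve $\beta$ satisfies
\[
c\,\|\beta\|^2\leqslant\max_{1\leqslant k\leqslant r} i(\beta,f^k\beta).
\]
\end{proposition}

\begin{proof}
At $u=\beta/\|\beta\|$ the last two numbers in the definition of $\varphi_r$ are at most zero. So one of the numbers $i(u,f^ku)=i(\beta,f^k\beta)/\|\beta\|^2$ is at least $c$.
\end{proof}

\section{Cosets: roots, symmetries and conjugacy.}

\subsection{The structure theorem.}

Let $f'$ be a second pseudo-Anosov class; for roots and symmetries we shall take $f'=f$. Given $r$ and $c$ as in Lemma \ref{l:positive}, put
\begin{align*}
B&=\Bigl\{\text{curves }\beta:\ c\,\|\beta\|^2\leqslant\max_{1\leqslant k\leqslant r} i(\alpha,f'^k\alpha)\Bigr\},\\
L&=\{g\in\Mod(S_X):\ gf'=fg\ \text{ and }\ g\alpha\in B\}.
\end{align*}

\begin{thm}[Coset structure]\label{th:structure}
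The set $L$ is finite, and it can be computed from $f,f',r,c$. The solutions of $gf'=fg$ are exactly the elements $f^jg$ with $j\in\mathbb{Z}$ and $g\in L$.
\end{thm}

\begin{proof}
The set $B$ consists of integer vectors of bounded norm, so it is finite and can be listed. Try $m=1,2,\dots$ until $\alpha$ and $f'^m\alpha$ fill; this stops by Lemma \ref{l:fill}. An element of $L$ sends $(\alpha,f'^m\alpha)$ to $(\beta,f^m\beta)$ for some $\beta\in B$. Lemma \ref{l:alexander} lists the finitely many classes with this property, and the word problem selects those with $gf'=fg$.

The set of solutions is invariant under left multiplication by $f^{\pm1}$. So it remains to show that a solution $g$ for which $\beta=g\alpha$ is reduced lies in $L$. We have
\[
i(\beta,f^k\beta)=i(g\alpha,gf'^k\alpha)=i(\alpha,f'^k\alpha)
\]
for every $k$, and therefore $\beta\in B$ by Proposition \ref{p:reduced}.
\end{proof}

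\subsection{Roots and symmetries.}\label{s:roots}

Take $f'=f$. Theorem \ref{th:structure} says that the centraliser of $f$ is $\langle f\rangle L$. In particular it contains $\langle f\rangle$ with finite index, a fact due to McCarthy \cite{Mc}. Each $g\in L$ therefore satisfies a relation $g^d=f^a$ with $d\geqslant1$ and $a\in\mathbb{Z}$. Replacing $g$ by $f^jg$ changes $a$ to $a+jd$. We can thus \emph{normalise} $L$, keeping the same cosets, so that each $g\in L$ comes with a relation
\[
g^d=f^a,\qquad 0\leqslant a<d .
\]

\begin{proposition}\label{p:roots}
Let $L$ be normalised.
\begin{enumerate}
\item The pairs $(h,k)$ with $k\geqslant2$ and $h^k=f$ are the pairs $(g,d/a)$ such that $g\in L$, $a>0$, $a$ divides $d$, and $g^{d/a}=f$.
\item The finite order elements commuting with $f$ are the $g\in L$ with $a=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The listed elements clearly have the stated properties. Conversely, let $h$ be a root of $f$ or a finite order element commuting with $f$. Then $h$ commutes with $f$, and $h^k=f^s$ with $0\leqslant s<k$, where $s=1$ in the first case and $s=0$ in the second. Write $h=f^jg$ with $g\in L$. Then
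\[
f^{k(a+jd)}=h^{kd}=f^{sd}.
\]
As $f$ has infinite order, $a+jd=sd/k$, which lies in $[0,d)$. Hence $j=0$, $h=g$ and $a/d=s/k$.
\end{proof}

\subsection{The conjugacy problem.}

For general $f'$, Theorem \ref{th:structure} shows that $f$ and $f'$ are conjugate if and only if $L$ is non-empty, and it describes all conjugators. So the conjugacy problem, like the other two, is solved as soon as $r$ and $c$ are known.

\section{Algorithmic aspects.}

It remains to compute $r$ and $c$. We do so by evaluating $\varphi_r$ on a fine finite subset of $P$, and for this we need an explicit Lipschitz constant.

\subsection{A Lipschitz constant.}

Luo and Stong \cite{LS} prove the next inequality with the optimal constant $1$. Any explicit constant is enough here.

\begin{lem}\label{l:lip}
For all $u,v,w\in\ML$ we have $|i(u,v)-i(u,w)|\leqslant5\,\|u\|\,\|v-w\|$.
\end{lem}

\begin{proof}
By homogeneity and continuity we may assume that $u,v,w$ are multicurves. Put $\delta=\|v-w\|$. Draw $u$ and $v$ in normal position with exactly $i(u,v)$ crossings, none on an edge of $T$. (Take geodesics in a complete hyperbolic metric of finite area and perturb them slightly.)

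Consider a normal arc of $u$, and the corner that it cuts off. Let $b$ be the corner number of $v$ there. Let $p$ and $q$ be the numbers of points of $v$ lying between the corner and the two ends of the arc. The number of arcs of $v$ in this triangle that separate the two ends is
\begin{equation}\label{e:count}
|\min(p,b)-\min(q,b)|+\max(p-b,0)+\max(q-b,0)=\max\bigl(|p-q|,\ p+q-2b\bigr).
\end{equation}
So $i(u,v)$ is at least the sum of \eqref{e:count} over the $\|u\|$ arcs of $u$.

Now draw $w$ in normal position and orient the edges of $T$. Move each point where $u$ crosses an edge $e$ along that edge: if it was preceded by $t$ points of $v$, place it after exactly $\min(t,w(e))$ points of $w$. Counted from either end of $e$, its position among the points of $w$ differs from its former position among the points of $v$ by at most $\delta$. In each triangle, join the moved points by paths that cross once each arc of $w$ separating their ends, and no other arc of $w$. The result is homotopic to $u$ in $S_X$. Its crossings with $w$ are counted by \eqref{e:count}, with $p$ and $q$ changed by at most $\delta$ and $2b$ by at most $3\delta$. Hence $i(u,w)\leqslant i(u,v)+5\delta\|u\|$. Exchanging $v$ and $w$ finishes the proof.
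\end{proof}

\begin{lem}\label{l:const}
For each $r$ one can compute an integer $\Lambda_r>0$ such that $\varphi_r$ is $\Lambda_r$-Lipschitz on $P$.
\end{lem}

\begin{proof}
Regard the triangles of $T$ as Euclidean. For $|k|\leqslant r$, draw the edges of $f^{-k}T$ as unions of straight segments, each contained in a triangle. Let $K$ bound the total number of segments for each such $k$. Draw a multicurve $u$ with straight normal arcs in general position. Each of its $\|u\|$ arcs meets each segment at most once, so
\[
\|f^ku\|=\sum_e i(u,f^{-k}e)\leqslant K\|u\|\qquad(|k|\leqslant r).
\]
This extends to all $u\in\ML$ by homogeneity and continuity. For $u,v\in P$ and $1\leqslant k\leqslant r$, the identity $i(f^ku,v)=i(f^{-k}v,u)$ and Lemma \ref{l:lip} give
\begin{align*}
|i(u,f^ku)-i(v,f^kv)|
&\leqslant|i(f^ku,u)-i(f^ku,v)|+|i(f^{-k}v,u)-i(f^{-k}v,v)|\\
&\leqslant10K\|u-v\| .
\end{align*}
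The two remaining functions in $\varphi_r$ are $u\mapsto i(\alpha,u)-i(f^{\mp1}\alpha,u)$. By Lemma \ref{l:lip} they are $10K\|\alpha\|$-Lipschitz. So we may take $\Lambda_r=10K\|\alpha\|$.
\end{proof}

\subsection{The algorithm.}

Choose any curve $\alpha$.

\medskip\noindent\texttt{Step 1: Find $r$ and $c$.}
Run through all pairs $(r,M)$ of positive integers. For each pair, subdivide the polytopes of $P$ to obtain a finite set $Y\subset P$ of rational points such that every point of $P$ is within $1/M$ of $Y$. The values of $\varphi_r$ on $Y$ are rational numbers, computed from intersection numbers of multicurves. Stop when
\[
\min_Y\varphi_r\geqslant 2\Lambda_r/M,
\]
and put $c=\Lambda_r/M$. By Lemma \ref{l:const} we then have $\varphi_r\geqslant c$ on all of $P$. The search does stop, because for the $r$ of Lemma \ref{l:positive} the test succeeds as soon as $M$ is large enough.

\medskip\noindent\texttt{Step 2: List the cosets.}
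Compute $L$ for $f'=f$ by Theorem \ref{th:structure}.

\medskip\noindent\texttt{Step 3: Normalise.}
For each $g\in L$, run through the pairs $(d,a)$ with $d\geqslant1$ and $a\in\mathbb{Z}$ until the word problem confirms that $g^d=f^a$. Such a pair exists by Section \ref{s:roots}. Then normalise $L$.

\medskip\noindent\texttt{Step 4: Read off the answer.}
Proposition \ref{p:roots} gives the two lists, with at most one further use of the word problem for each $g\in L$. The elements that fix $x_0$ are recognised from their action on $X$.

\medskip
Theorem \ref{th:main} is proved. \qed

\section{Example}\label{s:example}

On the torus with one marked point the inequality can be found by hand. Here $\Mod(S_X)=SL_2(\mathbb{Z})$, curves are primitive vectors $\pm(p,q)$, and $i$ is the absolute value of the determinant. Take
\[
f=\begin{pmatrix}5&3\\3&2\end{pmatrix},\qquad\alpha=(1,0).
\]
For $\beta=(p,q)$ we have $i(\alpha,\beta)=|q|$ and $i(\beta,f\beta)=3\,|p^2-pq-q^2|$.

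A curve with $q\neq0$ is reduced exactly when $t=p/q$ avoids the open intervals $(-1,-\frac13)$ and $(\frac43,2)$. These intervals contain the two zeros of $t^2-t-1$, which correspond to $F^-$ and $F^+$. Outside them $|t^2-t-1|\geqslant\frac59$. Hence every reduced curve satisfies $i(\beta,f\beta)\geqslant\frac53q^2$.

Suppose that $g$ commutes with $f$ and that $\beta=g\alpha$ is reduced. Then $i(\beta,f\beta)=i(\alpha,f\alpha)=3$, so $|q|\leqslant1$. Up to sign, $\beta$ is one of
\[
(1,0),\quad(-1,1),\quad(0,1),\quad(1,1),\quad(2,1).
\]
The matrix commuting with $f$ whose first column is $(p,q)$ is $\left(\begin{smallmatrix}p&q\\q&p-q\end{smallmatrix}\right)$. Those of determinant $1$ in our list are $\pm I$, $\pm A$ and $\pm A^{-1}$, where $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $A^2=f$. After normalisation $\pm I$ and $\pm A$ remain. So the only roots of $f$ are the square roots $\pm A$, and its only non-trivial symmetry is $-I$.

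\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011), 1--17.

\bibitem{Be} M. C. Bell, \emph{The pseudo-Anosov and conjugacy problems are in NP $\cap$ co-NP}, arXiv:1410.1358.

\bibitem{BH} M. Bestvina and M. Handel, \emph{Train-tracks for surface homeomorphisms}, Topology 34 (1995), 109--140.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{FL} J. Fehrenbach and J. Los, \emph{Roots, symmetries and conjugacy of pseudo-Anosov mapping classes}, arXiv:0710.2043.

\bibitem{He} G. Hemion, \emph{On the classification of homeomorphisms of 2-manifolds and the classification of 3-manifolds}, Acta Math. 142 (1979), 123--155.

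\bibitem{HIS} C. D. Hodgson, A. Issa and H. Segerman, \emph{Non-geometric veering triangulations}, arXiv:1406.6439.

\bibitem{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{LS} F. Luo and R. Stong, \emph{Cauchy inequality and the space of measured laminations, I}, arXiv:math/0006007.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{Mc} J. D. McCarthy, \emph{Normalizers and centralizers of pseudo-Anosov mapping classes}, preprint, 1982.

\bibitem{Mo86} L. Mosher, \emph{The classification of pseudo-Anosovs}, London Math. Soc. Lecture Note Ser. 112 (1986), 13--75.

\bibitem{Mo88} L. Mosher, \emph{Tiling the projective foliation space of a punctured surface}, Trans. Amer. Math. Soc. 306 (1988), 1--70.

\bibitem{RSY} K. Rafi, N. Selinger and M. Yampolsky, \emph{Centralizers in mapping class groups and decidability of Thurston equivalence}, Arnold Math. J. 6 (2020); arXiv:1902.02645.

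\bibitem{Re} M. Rees, \emph{An alternative approach to the ergodic theory of measured foliations on surfaces}, Ergodic Theory Dynam. Systems 1 (1981), 461--488.

\bibitem{Tao} J. Tao, \emph{Linearly bounded conjugator property for mapping class groups}, Geom. Funct. Anal. 23 (2013), 415--466.

\bibitem{Th} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\end{thebibliography}

\end{document}
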